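\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Particle approximation for Lagrangian stochastic models\\ with a bounded number of neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
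\maketitle

\begin{abstract}
We prove propagation of chaos for specularly reflected Lagrangian stochastic models when the conditional expectation is replaced by an average over a bounded number of neighbouring particles. One nearest neighbour is enough, and no relation between the number of particles and the mesh size is needed. We also compute the bias of the usual cell estimator at a fixed number of particles per cell. On the torus, we treat conditional expectations in the diffusion coefficient and obtain a rate.
\end{abstract}

\section{Introduction}

We study the particle approximation, on an arbitrary interval $[0,T]$, of the Lagrangian stochastic model
\begin{equation}\label{model}
\left\{\begin{aligned}
&dX_t=U_t\,dt,\qquad dU_t=B[X_t,U_t;f_t]\,dt+\sqrt{2A[X_t;f_t]}\,dW_t+dK_t,\\
&K_t=-2\sum_{0<s\le t}\big(U_{s^-}\cdot n_\Dd(X_s)\big)n_\Dd(X_s)\one_{\{X_s\in\partial\Dd\}},\qquad \mathrm{Law}(X_t,U_t)=f_t\,dx\,du .
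\end{aligned}\right.
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, independent of $(X_0,U_0)\sim\mu_0$. The set $\Dd$ is either a bounded domain with outward normal $n_\Dd$, or the torus $\T^d$, in which case $K=0$. The coefficients are conditional expectations given the position. Put $\rho_f(x)=\int f(x,u)\,du$ and $f_x=f(x,\cdot)/\rho_f(x)$. For an integer $k\ge1$ and kernels $a$, $b$, we set, with $\bu=(u_1,\dots,u_k)$,
\begin{equation}\label{coef}
B[x,u;f]=\int b(u,\bu)\,f_x^{\otimes k}(d\bu),\qquad A[x;f]=\int a(\bu)\,f_x^{\otimes k}(d\bu).
\end{equation}
The case of constant $a$ and bounded $b=b(u_1)$ is the model of Bossy and Jabir \cite{BJ15,BJ18}. The kernel $b=u_1-u$ gives the relaxation to the local mean velocity found in turbulence models \cite{Pope} and in flocking models \cite{KMT}. With $k=2$ and $a=a_0+c|u_1-u_2|^2$, the diffusion coefficient is an affine function of the local velocity variance, as in \cite{Pope,JTH}. The difficulty of such conditional diffusion coefficients is discussed in \cite{BJ19}.

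For constant $a$ and bounded $b$, particle approximations were obtained in the whole space \cite{BJT}, in a half-space \cite{BJ11} and in a smooth bounded domain \cite{BJ18}. They use a kernel estimator of bandwidth $\epsilon$, and take the limits $N\to\infty$ and $\epsilon\to0$ one after the other. Joint limits go back to the moderate interactions of Oelschl\"ager \cite{Oel}. Recent quantitative versions concern kinetic equations \cite{HJMRZ}, conditional drifts with nondegenerate noise \cite{Arn}, and histogram estimators \cite{BM}. In these results the number of particles entering each local average tends to infinity.

Simulations are usually run with a fixed number of particles per cell, and they show a bias inversely proportional to this number \cite{XP}. We know of no limit theorem for \eqref{model} in that regime. The same question arises for flocks in which each individual follows a fixed number of neighbours. Kinetic equations for such systems are derived in \cite{BD} by assuming chaos, while the proof in \cite{DP} concerns interactions with a positive fraction of the population. The closest rigorous result at microscopic range that we know is Rezakhanlou's derivation of the Boltzmann equation from stochastic binary collisions \cite{Rez}.

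We consider $N$ particles, with independent copies of $(X_0,U_0,W)$ and reflection terms $K^i$ as in \eqref{model}:
\begin{equation}\label{part}
\left\{\begin{aligned}
&dX^i_t=U^i_t\,dt,\qquad dU^i_t=b^i_t\,dt+\sqrt{2a^i_t}\,dW^i_t+dK^i_t,\\
&b^i=\sum_{\bj}w_{i\bj}\,b(U^i,U^{\bj}),\qquad a^i=\sum_{\bj}w_{i\bj}\,a(U^{\bj}).
\end{aligned}\right.
\end{equation}
The sums run over the $k$-tuples $\bj$ of distinct labels different from $i$, and the weights $w_{i\bj}$ depend on the positions only. In the simplest example $k=1$ and $b^i=b(U^i,U^j)$, where $j$ is the particle closest to $i$.

Our main result, Theorem \ref{thm1}, says that for constant $a$ the system \eqref{part} converges to \eqref{model}, however few neighbours are used. Theorem \ref{thm2} identifies the different limit that appears when a particle is counted in its own cell average. Theorem \ref{thm3} deals with conditional diffusion coefficients.

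\begin{remark}[About the method]
The coefficients felt by a given particle do not converge, and the usual entropy method on path space fails (Remark \ref{rem:path}). We show instead that at a fixed time the $N$-particle law carries almost no entropy at small scales, uniformly in $N$. This is enough to replace the local averages by \eqref{coef} after summing over the particles.

The strategy adapts the replacement lemmas of hydrodynamic limits \cite{GPV} to a degenerate noise. The rate comes from Yau's relative entropy method \cite{Yau}, with the double cancellation used by Jabin and Wang \cite{JW}. The short-time comparison in Lemma \ref{lem:small} is in the spirit of \cite{FP}, and Borel drifts are handled by absolute continuity as in \cite{Lac}.
\end{remark}

\begin{remark}[About what is not proved]
The pressure term of the full turbulence models is not included. Conditional diffusion coefficients are treated only on the torus and with a positive lower bound. When $a$ is unbounded, we identify the limit points as weak solutions, but do not prove that they are unique.
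\end{remark}

\paragraph{Notation.}
The paths $(X,U,K)$ belong to the Polish space $\Ee=C([0,T];\overline\Dd)\times\mathbb D([0,T];\R^d)^2$, with canonical filtration $(\Ff_t)$. The empirical measure of the particles is $\mu^N$, and $\mu^N_t$ is its marginal at time $t$. We write $H(\cdot|\cdot)$ for the relative entropy, $H_{\mathcal P}$ for its restriction to a partition $\mathcal P$, and $\Hh(F)=\int F\log F$. Constants $c,C$ never depend on $N$.

\section{Main results}

\paragraph{Hypotheses on the weights.}
The weights are nonnegative Borel functions of the positions, equivariant under relabelling. We assume that there are $\Lambda<\infty$ and $r_N\to0$ such that, for every configuration:
\begin{description}
\item[W-(i)] $\sum_\bj w_{i\bj}=1$ for each $i$;
\item[W-(ii)] $\sum_i\sum_{\bj\ni l}w_{i\bj}\le\Lambda$ for each $l$;
\item[W-(iii)] $\sum_{i,\bj}w_{i\bj}\one\{\max_{l\in\bj}|x_l-x_i|>r_N\}\le Nr_N$.
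\end{description}
These hypotheses (W) are versions of Stone's conditions for the consistency of a regression estimator \cite{Stone}, \emph{without} his condition that the individual weights tend to zero. Appendix \ref{A1} checks them for the following rules, where $\epsilon_N\to0$ at an arbitrary speed.
\begin{enumerate}
\item[(a)] $\bj$ lists the $k$ nearest neighbours of $i$, ties being shared uniformly.
\item[(b)] $\bj$ is uniform among the tuples of other particles in the cell of $i$, for a mesh of size $\epsilon_N$.
\item[(c)] $k=1$ and $w_{ij}$ is proportional to $\phi((x_i-x_j)/\epsilon_N)$, where $\phi\ge0$ is bounded, has compact support, and is bounded below near $0$.
\end{enumerate}
In (b) and (c), a particle for which the rule is undefined uses (a).

\paragraph{Constant diffusion coefficient.}
The hypotheses (H) are the following.
\begin{description}
\item[H-(i)] $\Dd$ is the torus or a bounded domain with $C^3$ boundary. The support of $\mu_0$ lies in $\Dd\times\R^d$, and $\int e^{c|u|^2}d\mu_0<\infty$ for some $c>0$.
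\item[H-(ii)] $a\equiv\sigma^2/2>0$, and $b$ is Borel with $|b(u,\bu)|\le C(1+|u|+|\bu|)$.
\end{description}
By \cite[Theorem 2.1]{BJ15}, the system \eqref{model} with $b=0$ then has a weak solution, unique in law, whose hitting times of $\partial\Dd$ do not accumulate. Let $\QQ$ be its law on $\Ee$. We regard $W=(U-U_0-K)/\sigma$ as a function on $\Ee$. Reflections preserve $|U|$, so under $\QQ$ the process $|U|/\sigma$ is a Bessel process with Gaussian tails. Novikov's criterion on short intervals shows that Girsanov's transformation turns $\QQ^{\otimes N}$ into a symmetric weak solution $\PP^N$ of \eqref{part}.

\begin{theorem}\label{thm1}
Assume (W) and (H). Equation \eqref{model} has a weak solution, unique in law among those satisfying
\begin{equation}\label{class}
\int_0^T\E\,e^{c|U_t|^2}dt<\infty\quad\text{for some }c>0 .
\end{equation}
If $\PP$ is its law, then $\PP^N$ is $\PP$-chaotic: for all bounded Borel functions $\Phi_1,\dots,\Phi_q$ on $\Ee$,
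\[
\lim_{N\to\infty}\langle\PP^N,\Phi_1\otimes\cdots\otimes\Phi_q\otimes1\otimes\cdots\otimes1\rangle=\prod_{l=1}^q\langle\PP,\Phi_l\rangle .
\]
\end{theorem}

Leaving particle $i$ out of its own average is essential, as the next result shows.

\begin{theorem}\label{thm2}
Assume (H), with $k=1$ and $b=b(u_1)$ bounded. Let $b^i$ be the mean of $b(U^j)$ over all the particles, $i$ included, in the cube of the grid $\epsilon_N\mathbb Z^d$ that contains $X^i$. If $N\epsilon_N^d\to\lambda\in(0,\infty)$, the conclusions of Theorem \ref{thm1} hold with $B$ replaced by
\[
B_\lambda[x,u;f]=B[x;f]+\theta\big(\lambda\rho_f(x)\big)\big(b(u)-B[x;f]\big),\qquad\theta(r)=\frac{1-e^{-r}}r .
\]
\end{theorem}

The number $\lambda\rho_f(x)$ is the local mean number of particles per cell, and $\theta(r)\sim1/r$ for large $r$. The bias thus has the order reported in \cite{XP}, and refining the mesh does not reduce it. By Theorem \ref{thm1}, rule (b) removes it exactly.

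\paragraph{Conditional diffusion coefficient.}
The hypotheses (H$'$) are the following.
\begin{description}
\item[H$'$-(i)] $\Dd=\T^d$, and $\mu_0$ has a density $f_0$ with $\int f_0(|\log f_0|+|u|^4)<\infty$.
\item[H$'$-(ii)] $a$ is Borel and $0<a_0\le a(\bu)\le C(1+|\bu|^2)$. The kernel $b$ is as in H-(ii), and is $C^1$ in $u$ with bounded derivative.
\end{description}
As in \cite{JW}, an \emph{entropy solution} of \eqref{part} is a symmetric weak solution whose time marginals have densities $F_t$ such that
\begin{equation}\label{entsol}
\Hh(F_t)+\int_0^tI_s\,ds\le N\Hh(f_0)-\int_0^t\sum_i\E\dv_{u_i}b^i_s\,ds,\qquad I_s=\sum_i\int a^i|\nabla_{u_i}\log F_s|^2F_s .
\end{equation}
Such solutions exist (Appendix \ref{A2}). The Fokker--Planck equation of \eqref{model} is
\begin{equation}\label{FP}
\partial_tf+u\cdot\nabla_xf+\dv_u(B[f]f)=A[f]\Delta_uf,\qquad f|_{t=0}=f_0 .
\end{equation}
We call a solution \emph{regular} if it is positive and continuous, $\sup_t\int|u|^4f_t<\infty$, $|\nabla_uf|+|\nabla_u^2f|\le Cf$, and $\log f$ is $\alpha$-H\"older in $x$, uniformly in $(t,u)$, for some $\alpha\in(0,1]$. Appendix \ref{A3} gives a class of large data for which a regular solution exists for every $T$.

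\begin{theorem}\label{thm3}
Assume (W) and (H$'$), and take any entropy solutions of \eqref{part}.
\begin{enumerate}
\item[(i)] The flows $(\mu^N_t)_{t\le T}$ are tight. Every limit point is carried by distributional solutions of \eqref{FP} with $\int_0^T\!\int|u|^4f<\infty$.
\item[(ii)] If $a$ and $b$ are bounded and \eqref{FP} has a regular solution $f$, then for some $\gamma=\gamma(d,\alpha)>0$,
\[
\sup_{t\le T}\frac1NH\big(F_t\,|\,f_t^{\otimes N}\big)\le C\,(r_N+N^{-1})^\gamma .
\]
\end{enumerate}
\end{theorem}

For nearest neighbours, (ii) and the subadditivity of entropy give a polynomial rate in total variation for the law of any fixed number of particles at time $t$. Weak solutions of an equation like \eqref{FP} were constructed by PDE methods in \cite{CHY}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We give each particle a mark $Y^i\in\{0,1\}$, which will record an event of its past, and write $Z^i=(X^i,U^i,Y^i)$. Let $\ell\le1$ be a power of $2$. Let $\Gamma$ be a finite union of half-open cubes of the grid $\ell\mathbb Z^{2d}$, with closure in $\Dd\times\R^d$. A \emph{cell} is a pair made of a cube of $\Gamma$ and a mark, and $M$ is the number of cells. For a one-particle law $\nu$, the \emph{histogram} $g[\nu]$ is the density that is constant on each cell, gives that cell the same mass as $\nu$, and vanishes outside $\Gamma$.

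Let $F$ be a law of $(Z^1,\dots,Z^N)$. Define $\Pi F$ by redrawing each particle that lies in $\Gamma$, independently and uniformly in its cube. Marks and other particles are unchanged. The \emph{small-scale entropy} of $F$ is
\[
D_\ell(F)=H(F|\Pi F).
\]
By the chain rule,
\begin{equation}\label{flat}
D_\ell(F)\le H(F|G)\quad\text{whenever }\Pi G=G .
\end{equation}
For a bounded Borel function $\psi(z,\bu)$, set
\[
S=\sum_{i,\bj}w_{i\bj}\,\psi(Z^i,U^\bj),\qquad\Psi(g)=\iint\psi(z,\bu)\,g_x^{\otimes k}(d\bu)\,g(dz),
\]
where $g_x$ is the conditional law of the velocity. Since $\int\rho_g\|g_x-g'_x\|_1dx\le2\|g-g'\|_1$, we have
\begin{equation}\label{lip}
|\Psi(g)-\Psi(g')|\le(2k+1)\|\psi\|_\infty\|g-g'\|_1 .
\end{equation}

The proof rests on two estimates. The first involves no dynamics.

\begin{proposition}\label{prop:static}
Assume (W). There is $C=C(d,\Lambda)$ such that, for every symmetric law $F$,
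\[
\E_F\Big|\frac SN-\Psi(g[\mu^N])\Big|\le C\|\psi\|_\infty\bigg(\sqrt{\frac{D_\ell(F)+M\log(N+1)}N}+\frac{r_N}\ell+F\big((X^1,U^1)\notin\Gamma\big)\bigg).
\]
\end{proposition}

\begin{lemma}\label{lem:small}
Assume (W) and (H). Let $s<r<T$ and $\Theta\in\Ff_s$. Let $Y^i$ indicate that the path of particle $i$ lies in $\Theta$, and let $F_r$ be the law under $\PP^N$ of the marked configuration at time $r$. For fixed $\Gamma$,
\[
\lim_{\ell\to0}\ \sup_N\frac1ND_\ell(F_r)=0 .
\]
\end{lemma}

We use two facts from the method of types \cite[Section 11.1]{CT}. First, if a law on $M$ cells has weights $n_c/n$ with integers $n_c$, then $n$ independent draws have occupation numbers $(n_c)$ with probability at least $(n+1)^{-M}$. Second, if $\mathcal P$ has $M$ elements, then $\E_{\nu^{\otimes N}}e^{NH_{\mathcal P}(\mu^N|\nu)}\le(N+1)^M$. By the entropy inequality, this gives
\begin{equation}\label{types}
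N\,\E_FH_{\mathcal P}(\mu^N|\nu)\le H(F|\nu^{\otimes N})+M\log(N+1).
\end{equation}

\subsection{Local averages at a fixed time}

\begin{proof}[Proof of Proposition \ref{prop:static}]
Assume $|\psi|\le1$. Call a particle \emph{good} if it lies in $\Gamma$, and let $n$ be the number of good particles. Let $\Bb$ be generated by the labels and states of the other particles and by the occupation numbers of the cells. The event $n=0$ is covered by the last term of the bound. When $n\geq1$, put $g=g[\mu^N]$ and $\bar g=(N/n)g$. The probability density $\bar g$ is $\Bb$-measurable.

By symmetry, under $\Pi F$ and given $\Bb$, the good particles have the law $\bar g^{\otimes n}$ conditioned on the observed occupation numbers. The conditioning event has probability at least $(N+1)^{-M}$. Since $F$ and $\Pi F$ agree on $\Bb$, we obtain
\begin{equation}\label{condent}
\E_FH\big(F(\cdot|\Bb)\,\big|\,\bar g^{\otimes n}\big)\le D_\ell(F)+M\log(N+1).
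\end{equation}

Now freeze $\Bb$, hence $g$, and give the good particles the law $\bar g^{\otimes n}$. Let $S'$ be the part of $S$ in which $i$ and all the members of $\bj$ are good and have their positions in the same cube of $\ell\mathbb Z^d$. By (W), the total weight discarded is at most
\[
(1+\Lambda)(N-n)+Nr_N+n_\partial ,
\]
where $n_\partial$ counts the good particles whose position is within $r_N$ of the boundary of its cube. The variable $n_\partial$ is binomial, with mean at most $2dNr_N/\ell$.

Given the positions, the pairs $(U^i,Y^i)$ of the good particles are independent. The law of each pair depends only on the cube containing $X^i$. A term of $S'$ involves $k+1$ distinct particles of one cube, so its conditional mean is $w_{i\bj}\bar\psi(X^i)$, where
\[
\bar\psi(x)=\iint\psi(x,u,y,\bu)\,\bar g(du,dy\,|\,x)\,g_x^{\otimes k}(d\bu).
\]
We have $|\bar\psi|\le1$ and $n\int\bar\psi\,d\bar g=N\Psi(g)$. Using W-(i), we get the pointwise bound
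\begin{equation}\label{decomp}
|S-N\Psi(g)|\le|\xi_1|+|\xi_2|+2|\xi_3|+C(N-n)+CNr_N/\ell ,
\end{equation}
with
\[
\xi_1=S'-\E[S'|X^1,\dots,X^N],\qquad\xi_2=\sum_{i\text{ good}}\bar\psi(X^i)-N\Psi(g),\qquad\xi_3=n_\partial-\E n_\partial .
\]

Changing one pair $(U^l,Y^l)$ changes $S'$ by at most $2(1+\Lambda)$. McDiarmid's inequality \cite{McD} states that a centred function $\xi$ of $n$ independent variables, with oscillation at most $c$ in each of them, satisfies $\log\E e^{t\xi}\le nc^2t^2/8$. Apply it to $\xi_1$ given the positions, and directly to $\xi_2$ and $\xi_3$. This gives $\log\E e^{t|\xi_l|}\le\log2+CNt^2$ for $t>0$. By the entropy inequality,
\[
\E_F\big[|\xi_l|\,\big|\,\Bb\big]\le\inf_{t>0}\frac{H(F(\cdot|\Bb)|\bar g^{\otimes n})+\log2+CNt^2}t .
\]
We optimise in $t$, take expectations, and conclude by \eqref{condent} and \eqref{decomp}.
\end{proof}

\subsection{The entropy at small scales}

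By symmetry and W-(ii), for every $\varphi\ge0$,
\begin{equation}\label{stone}
\E\sum_\bj w_{1\bj}\sum_{l\in\bj}\varphi(U^l_t)\le\Lambda\,\E\varphi(U^1_t).
\end{equation}
Hence $\|b^1_t\|_{L^{2p}}\le C(1+\|U^1_t\|_{L^{2p}})$, with $C$ independent of $p\ge1$. It\^o's formula for $|U^1|^{2p}$ has no reflection term. It shows that $y=\|U^1_t\|_{L^{2p}}^2$ satisfies $y'\le C(y+p)$; finiteness follows by first stopping $\sum_i|U^i|^{2p}$. Thus $y\le Cp$, that is,
\begin{equation}\label{gauss}
\sup_N\sup_{t\le T}\E\,e^{c|U^1_t|^2}<\infty\quad\text{for some }c>0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Fix $0<\delta<r-s$. Consider the system in which all drifts are switched off after time $r-\delta$, and let $G$ be the law of its marked configuration at time $r$. By Girsanov's theorem and \eqref{gauss},
\[
H(F_r|G)\le\frac1{2\sigma^2}\sum_i\E\int_{r-\delta}^r|b^i_t|^2dt\le CN\delta .
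\]

Given the past up to time $r-\delta$, the marks are known and the particles of this system are independent. The conditional law of each of them has mass one and solves $\partial_tp+u\cdot\nabla_xp=\frac{\sigma^2}2\Delta_up$ in the open set $(r-\delta,T)\times\Dd\times\R^d$. By the interior regularity of Kolmogorov's equation, its value $\nu$ at time $r$ has a density on $\Gamma$. The gradient of this density is bounded by a deterministic constant that depends only on $\Gamma$, $\delta$ and $\sigma$.

Replace this density, on each cell, by its supremum on the cell. The resulting measure $\tilde\nu\ge\nu$ is invariant under $\Pi$ and has mass at most $1+L\ell$, with $L=L(\Gamma,\delta,\sigma)$. Normalise the measures $\tilde\nu$, take their product and average over the past. We obtain a law $G'$ with $\Pi G'=G'$ and $G\le(1+L\ell)^NG'$. By \eqref{flat},
\[
D_\ell(F_r)\le H(F_r|G')\le N(C\delta+L\ell).
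\]
Let $\ell\to0$, and then $\delta\to0$.
\end{proof}

\subsection{The limit as $N$ tends to $\infty$}\label{sec:limit}

By \eqref{gauss}, $H(\PP^N|\QQ^{\otimes N})\le CN$. The laws of the first particle therefore have bounded entropy with respect to $\QQ$, and their densities are uniformly integrable. So the laws of $\mu^N$ are tight. By Skorokhod's representation, we may suppose that $\mu^N\to m$ almost surely along a subsequence. Lusin's theorem and uniform integrability give
\begin{equation}\label{borel}
\langle\mu^N,\Phi\rangle\to\langle m,\Phi\rangle\quad\text{in }L^1,\text{ for every bounded Borel function }\Phi\text{ on }\Ee .
\end{equation}
This extends to $\Phi\,W_t$, since $\E|W_t|^2$ is bounded under the law of the first particle.

Apply \eqref{types} to finer and finer partitions of $\Ee$. We find $\E H(m|\QQ)<\infty$, so $m\ll\QQ$ almost surely. Consequently, under $m$ the canonical path is specularly reflected and $W$ has the quadratic variation of a Brownian motion. For almost every $r$, the marginal of $\QQ$ at time $r$ does not charge $\partial\Dd$ and has a density, so the same holds for $m_r$. By \eqref{gauss} and Fatou's lemma, $m$ satisfies \eqref{class} almost surely. Its initial law is $\mu_0$.

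It remains to identify the drift. Fix $s<t$ and $\Theta\in\Ff_s$, and mark the particles as in Lemma \ref{lem:small}. For $R\geq1$, let $b_R$ equal $b$ when all its $k+1$ arguments have norm at most $R$, and $0$ otherwise. Then
\begin{equation}\label{trunc}
|b_R|\le CR,\qquad|b-b_R|\le C\sum_{v\in\{u,u_1,\dots,u_k\}}|v|\one_{\{|v|>R\}} .
\end{equation}
Take $\psi(z,\bu)=y\,b_R(u,\bu)$, one coordinate at a time. The Brownian motions of the particles are independent, so \eqref{stone} and \eqref{gauss} give
\[
\E\Big|\sigma\langle\mu^N,\one_\Theta(W_t-W_s)\rangle-\int_s^t\Psi(g[\mu^N_r])\,dr\Big|\le\frac C{\sqrt N}+Ce^{-cR^2}+\int_s^t\E\Big|\frac{S_r}N-\Psi(g[\mu^N_r])\Big|dr .
\]
The last integrand is at most $CR$, and we estimate it by Proposition \ref{prop:static}. We then take four limits in turn.
\begin{enumerate}
\item As $N\to\infty$, the finitely many cell masses converge by \eqref{borel}, so $\Psi(g[\mu^N_r])\to\Psi(g[m_r])$. The terms $M\log(N+1)/N$ and $r_N/\ell$ vanish.
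\item As $\ell\to0$, the entropy term vanishes by Lemma \ref{lem:small}, and $g[m_r]\to\one_\Gamma m_r$ in $L^1$.
\item As $\Gamma\uparrow\Dd\times\R^d$, the probability of lying outside $\Gamma$ tends to $0$ for almost every $r$, uniformly in $N$.
\item Finally $R\to\infty$.
\end{enumerate}
Using \eqref{lip} at each stage, we obtain, almost surely,
\[
\sigma\langle m,\one_\Theta(W_t-W_s)\rangle=\int_s^t\big\langle m,\one_\Theta B[X_r,U_r;m_r]\big\rangle\,dr .
\]
Let $s,t$ be rational and let $\Theta$ run over a countable algebra generating $\Ff_s$. By L\'evy's theorem, $W-\sigma^{-1}\int_0^\cdot B[X_r,U_r;m_r]dr$ is a Brownian motion under $m$. Thus $m$ is almost surely the law of a solution of \eqref{model} satisfying \eqref{class}.

By the uniqueness proved next, $m=\PP$ and the whole sequence converges. Theorem \ref{thm1} then follows from \eqref{borel} and symmetry.

\subsection{Uniqueness of the limit}\label{sec:uniq}

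This is a Hellinger version of the conditional Pinsker argument of \cite{Arn}. Let $\PP$ and $\PP'$ be two solutions satisfying \eqref{class}, with marginals $f,f'$ and drifts $B,B'$. By Jensen's inequality, each drift also satisfies \eqref{class} under its own law. Novikov's criterion on short intervals shows that both laws are equivalent to $\QQ$, with Girsanov densities $L_t$ and $L'_t$.

Put $h(t)=\E_\QQ(\sqrt{L_t}-\sqrt{L_t'})^2$. It\^o's formula for $\sqrt{LL'}$ and the conditional Cauchy--Schwarz inequality give
\[
h(t)=\frac1{4\sigma^2}\int_0^t\E_\QQ\big[\sqrt{L_sL_s'}\,|B-B'|^2\big]ds\le\frac1{4\sigma^2}\int_0^t\!\!\int\sqrt{f_sf_s'}\,|B-B'|^2\,dx\,du\,ds .
\]
At a fixed time,
\begin{equation}\label{hell}
\int(\sqrt{\rho_f}-\sqrt{\rho_{f'}})^2dx+\int\sqrt{\rho_f\rho_{f'}}\,\big\|\sqrt{f_x}-\sqrt{f'_x}\big\|_2^2\,dx=\big\|\sqrt f-\sqrt{f'}\big\|_2^2\le h .
\end{equation}
Split $b$ as in \eqref{trunc}. The contribution of $b_R$ to $|B-B'|$ is at most $CR\|\sqrt{f_x}-\sqrt{f'_x}\|_2$. By the Cauchy--Schwarz and Jensen inequalities, the contribution of $b-b_R$ to the integral is at most $C(\int(f+f')|u|^4\one_{\{|u|>R\}})^{1/2}$. Hence
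\[
h'\le CR^2h+e^{-cR^2}\varphi ,
\]
where $\varphi\in L^1(0,T)$ does not depend on $R$. If $h(t_0)=0$, Gronwall's lemma and $R\to\infty$ give $h=0$ on $[t_0,t_0+c/(2C)]$. So $\PP=\PP'$, and Theorem \ref{thm1} is proved.\qed

\begin{remark}[About the entropy on path space]\label{rem:path}
Take one nearest neighbour and $b=b(u_1)$ bounded. Girsanov's formula and the first three limits above, applied to $\psi=|b(u_1)-B[x;f_t]|^2$, give
\[
\frac1NH(\PP^N|\PP^{\otimes N})\longrightarrow\frac1{2\sigma^2}\int_0^T\E\big|b(U_t)-\E[b(U_t)|X_t]\big|^2dt .
\]
Propagation of chaos therefore holds although the path entropy per particle has, in general, a positive limit.
\end{remark}

\subsection{The cell average that includes the particle}

\begin{proof}[Proof of Theorem \ref{thm2}]
The drift is bounded, so only Proposition \ref{prop:static} and the uniqueness need to be adapted. Since $r\theta'(r)=e^{-r}-\theta(r)\in[-1,0]$ and $0\le\theta\le1$, we have
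\begin{equation}\label{theta}
|\theta(r)-\theta(r')|\le2|r-r'|/\max(r,r').
\end{equation}
It follows that $\Psi_\lambda(g)=\int y\,B_\lambda[x,u;g]\,g(dz)$ is Lipschitz in $L^1$. It also follows that
\[
\sqrt{\rho\rho'}\,|\theta(\lambda\rho)-\theta(\lambda\rho')|^2\le C(\sqrt\rho-\sqrt{\rho'})^2 ,
\]
so \eqref{hell} gives uniqueness as before.

Let $S=\sum_iY^ib^i$. A cube of the grid $\epsilon_N\mathbb Z^d$ that contains $n'$ particles contributes $\frac1{n'}(\sum Y^j)(\sum b(U^j))$. This changes by at most $3\|b\|_\infty$ when a particle is added or removed. In the proof of Proposition \ref{prop:static} we can thus delete the particles that are not good, at a cost $C(N-n)$. McDiarmid's inequality then applies to the remaining sum under $\bar g^{\otimes n}$.

To compute the mean of this sum, consider a particle at $x$ whose $\epsilon_N$-cube lies inside one $\ell$-cube. This fails with probability $O(\epsilon_N/\ell)$. The number $n''$ of other particles in its $\epsilon_N$-cube is binomial with parameters $n-1$ and $p=\rho_{\bar g}(x)\epsilon_N^d\le(\epsilon_N/\ell)^d$. Their velocities are independent with law $g_x$. Moreover $np=N\epsilon_N^d\rho_g(x)$, and
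\[
\E\frac1{1+n''}=\frac{1-(1-p)^n}{np}=\theta(np)+O(p).
\]
By \eqref{theta}, the mean is $N\Psi_\lambda(g)+o(N)$, uniformly in $g$ for fixed $\ell$. So Proposition \ref{prop:static} holds with $\Psi_\lambda$ in place of $\Psi$ and $o(1)$ in place of $r_N/\ell$. Section \ref{sec:limit} now applies unchanged.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Marks are no longer needed. It\^o's formula, \eqref{stone} and \eqref{entsol} give
\begin{equation}\label{apriori}
\sup_{t\le T}\E|U^1_t|^4\le C,\qquad\sup_{t\le T}|\Hh(F_t)|\le CN,\qquad\int_0^TI_t\,dt\le CN .
\end{equation}
The lower bound on $\Hh$ follows from the second moments. In the same way $\Hh(\Pi F_t)\ge-CN$.

Girsanov's theorem is not available here. Lemma \ref{lem:small} is replaced by the following estimate, which transfers regularity from the velocities to the positions with a constant that does not depend on the number of particles.

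\begin{lemma}\label{lem:hypo}
There is $C$, independent of $N$, $\ell$ and $\Gamma$, such that
\[
\int_0^TD_\ell(F_t)\,dt\le CN\ell^{1/4}.
\]
\end{lemma}

\subsection{The entropy at small scales}

\begin{proof}[Proof of Lemma \ref{lem:hypo}]
In this proof $x$ and $u$ stand for all the positions and all the velocities. The coefficient $a^i$ does not depend on $u_i$, so the equation for $F$ reads
\[
\partial_tF+u\cdot\nabla_xF+\sum_i\dv_{u_i}(FJ_i)=0,\qquad J_i=b^i-a^i\nabla_{u_i}\log F .
\]
H\"older's inequality and \eqref{apriori} give
\begin{equation}\label{current}
\sum_i\|J_i\|_{L^{4/3}(F_t)}\le\sum_i\Big(\|b^i\|_{L^2(F_t)}+\|\sqrt{a^i}\|_{L^4(F_t)}\|\sqrt{a^i}\,\nabla_{u_i}\log F_t\|_{L^2(F_t)}\Big)\le C(N+I_t).
\end{equation}

Let $p_s$ be the Gaussian solution of $\partial_sp+u\cdot\nabla_xp=\Delta_up$ on $\R^{2dN}$ that starts from the Dirac mass at $0$. It is a product over the particles. By scaling, for $s\le1$,
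\begin{equation}\label{score}
\|\nabla_{u_i}\log p_s\|_{L^4(p_s)}\le Cs^{-1/2},\qquad\int|\nabla_{x,u}\log p_s|^2p_s\le CNs^{-3}.
\end{equation}
Fix $\delta\le\min(1,T)$ and $t\le T-\delta$. For $0<s\le\delta$, put $G_s=F_{t+s}*p_s$, the ordinary convolution in $(x,u)$. Since
\[
u\cdot\nabla_x(F*p)=(u\cdot\nabla_xF)*p+F*(u\cdot\nabla_xp),
\]
the positive density $G_s$, which is smooth in $(x,u)$, solves
\[
\partial_sG+u\cdot\nabla_xG+\sum_i\dv_{u_i}\big((FJ_i)*p\big)=\Delta_uG .
\]
Therefore
\[
\frac d{ds}\Hh(G_s)=\sum_i\int\big((FJ_i)*p\big)\cdot\nabla_{u_i}\log G-\int|\nabla_u\log G|^2G .
\]

The function $\nabla\log G$ is a conditional expectation of $\nabla\log p$, and $\nabla_u\log G$ is also a conditional expectation of $\nabla_u\log F$. The second fact bounds the last integral by $I_{t+s}/a_0$. The first fact, with \eqref{current} and \eqref{score}, bounds the sum by $Cs^{-1/2}(N+I_{t+s})$. By lower semicontinuity, $\liminf_{s\to0}\Hh(G_s)\ge\Hh(F_t)$. Hence
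\[
\Hh(F_t)-\Hh(F_{t+\delta}*p_\delta)\le C\int_0^\delta s^{-1/2}(N+I_{t+s})\,ds .
\]
We integrate in $t$ and shift the first term by $\delta$, using \eqref{apriori}:
\begin{equation}\label{loss}
\int_\delta^T\big(\Hh(F_t)-\Hh(F_t*p_\delta)\big)dt\le CN\sqrt\delta .
\end{equation}

Next we use the HWI inequality on a flat space \cite[Corollary 20.13]{Vil}: for probability densities with finite second moments,
\[
\Hh(G)\le\Hh(G')+W_2(G,G')\Big(\int|\nabla\log G|^2G\Big)^{1/2}.
\]
Take $G=F_t*p_\delta$ and $G'=(\Pi F_t)*p_\delta$. Redrawing moves each particle by at most $\ell\sqrt{2d}$, so $W_2(G,G')\le\ell\sqrt{2dN}$. Convolution decreases $\Hh$. With \eqref{score}, we get
\[
\Hh(F_t*p_\delta)\le\Hh(\Pi F_t)+CN\ell\delta^{-3/2}.
\]

Finally, $\Pi F$ is a conditional expectation of $F$ with respect to Lebesgue measure. So $D_\ell(F_t)=\Hh(F_t)-\Hh(\Pi F_t)$, which is at most $CN$. Together with \eqref{loss}, this gives
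\[
\int_0^TD_\ell(F_t)\,dt\le CN\big(\sqrt\delta+\ell\delta^{-3/2}\big).
\]
Take $\delta=\min(\sqrt\ell,T)$.
\end{proof}

\subsection{The limit as $N$ tends to $\infty$}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
By \eqref{stone} and \eqref{apriori}, $\E|U^1_t-U^1_s|^4\le C|t-s|^2$, which gives tightness. Let $(f_t)$ be a limit point. Fatou's lemma bounds its fourth moment. Let $\nu$ be uniform in $x$ and Gaussian in $u$. Then $H(F_t|\nu^{\otimes N})\le CN$, and \eqref{types} shows that, for each $t$, $f_t$ almost surely has a density.

For $\varphi\in C_c^\infty(\T^d\times\R^d)$, take $\psi=b\cdot\nabla_u\varphi+a\Delta_u\varphi$. The process
\[
\langle\mu^N_t-\mu^N_0,\varphi\rangle-\int_0^t\Big(\langle\mu^N_r,u\cdot\nabla_x\varphi\rangle+\frac{S_r}N\Big)dr
\]
is a martingale with variance $O(1/N)$. By \eqref{stone} and \eqref{apriori}, truncating $\psi$ where a velocity exceeds $R$ costs $O(R^{-2})$. We apply Proposition \ref{prop:static} and take the four limits of Section \ref{sec:limit}, with Lemma \ref{lem:hypo} in place of Lemma \ref{lem:small}. This replaces $S_r/N$ by $\int(B[f_r]\cdot\nabla_u\varphi+A[f_r]\Delta_u\varphi)f_r$, which yields the weak form of \eqref{FP}.
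\end{proof}

\subsection{The rate}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Put $H_N(t)=H(F_t|f_t^{\otimes N})$ and $v=\nabla_u\log f$. The functions $v$, $\nabla_uv$ and $(\partial_t+u\cdot\nabla_x)\log f$ are bounded. We may therefore test the equation for $F$ with $\sum_i\log f_t(Z^i)$, after mollifying first in $(t,x)$ and then in $u$. This gives
\[
\frac d{dt}\E\log f_t(Z^i_t)=\E\Big[\frac{A\Delta_uf-\dv_u(Bf)}f+b^i\cdot v+a^i\dv_uv\Big].
\]
Expanding $a^i|\nabla_{u_i}\log F-v|^2\ge0$ and integrating by parts, we also have
\[
-\E\,a^i|\nabla_{u_i}\log F|^2\le\E\,a^i\big(2\dv_uv+|v|^2\big).
\]
Combine these two relations with \eqref{entsol} and $\dv_uv+|v|^2=\Delta_uf/f$. We obtain
\begin{equation}\label{yau}
H_N(t)\le\int_0^t\E S_r\,dr,\qquad\psi(z,\bu)=\frac{(a(\bu)-A)\Delta_uf-\dv_u\big((b(u,\bu)-B)f\big)}f .
\end{equation}

The function $\psi$ is bounded. It has mean zero in $\bu$ under $f_x^{\otimes k}$, and mean zero in $u$ under $f_x$. So for any nonnegative integrable $g$, Pinsker's inequality gives
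\[
\begin{aligned}
\Psi(g)&=\int\rho_g\iint\psi\,(g_x-f_x)(du)\,(g_x^{\otimes k}-f_x^{\otimes k})(d\bu)\,dx\\
&\le C\int\rho_g\,H(g_x|f_x)\,dx\le C\int\Big(g\log\frac gf-g+f\Big).
\end{aligned}
\]

Choose $\ell\asymp\sqrt{r_N}+N^{-1/(6d)}$ and $\Gamma=\T^d\times[-1/\ell,1/\ell)^d$. Then $M\le C\ell^{-3d}\le C\sqrt N$. The mass outside $\Gamma$ is $O(\ell^4)$, both for $f_t$ and for the law of one particle. Let $\mathcal P$ consist of the cubes of $\Gamma$ and the complement of $\Gamma$. On each cube, $\log f$ oscillates by at most $C\ell^\alpha$. For $g=g[\mu^N_t]$, the last integral is therefore at most $H_{\mathcal P}(\mu^N_t|f_t)+C\ell^\alpha$. By \eqref{types},
\[
\E\Psi(g[\mu^N_t])\le C\Big(\frac{H_N(t)}N+\frac{\log N}{\sqrt N}+\ell^\alpha\Big).
\]
Insert this, Proposition \ref{prop:static} and Lemma \ref{lem:hypo} into \eqref{yau}:
\[
\frac{H_N(t)}N\le C\int_0^t\frac{H_N(r)}N\,dr+C\ell^{\min(\alpha,1/8)} .
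\]
Gronwall's lemma concludes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Verification of (W) for the rules (a), (b), (c)}\label{A1}

For (a), we use Stone's argument. Cover $\R^d$ by finitely many cones with vertex $x_l$ and angular diameter less than $\pi/3$. If $x_i$ and $x_{i'}$ lie in one cone and $0<|x_{i'}-x_l|\le|x_i-x_l|$, then $|x_i-x_{i'}|<|x_i-x_l|$. So at most $k$ particles of each cone can select $l$. The particles located at $x_l$ itself give $l$ a total weight at most $k$. On the torus, apply this to the lifts closest to $x_l$. This proves W-(ii).

Next, partition $\overline\Dd$ into $O(r^{-d})$ sets of diameter at most $r$. A particle can select a neighbour at distance greater than $r$ only if its set contains at most $k$ particles. So W-(iii) holds with $r_N=CN^{-1/(d+1)}$.

For (b), the other members of a cell give $l$ a total weight $k$. For (c), cover the support of $\phi((\cdot-x_l)/\epsilon_N)$ by a bounded number of sets, small enough that the kernel between two points of one set is at least some $c>0$. A set with $n\ge2$ particles gives $l$ a weight at most $n\|\phi\|_\infty/(c(n-1))$. A set with one particle gives at most $1$. In both cases W-(iii) holds with $r_N=C(\epsilon_N+N^{-1/(d+1)})$.

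\subsection{Existence of entropy solutions}\label{A2}

Fix $N$. Mollify the weights in the positions, which preserves W-(i), W-(ii) and equivariance. Truncate the variables $\bu$ in $a$ and $b$, and mollify both kernels, which preserves (H$'$) with uniform constants. Approximate $f_0$ by smooth densities with converging entropies and bounded fourth moments. The resulting smooth systems satisfy \eqref{entsol} and \eqref{apriori}.

Their laws are tight, their marginal densities are uniformly integrable, and their coefficients converge almost everywhere. So every limit point is a symmetric weak solution of \eqref{part}. Inequality \eqref{entsol} passes to the limit by lower semicontinuity. For the dissipation, this follows from the formula
\[
\int_0^tI_s\,ds=\sum_i\sup_{\varphi\in C_c^\infty}\int_0^t\!\!\int\big(-2\sqrt{a^i}\,\dv_{u_i}\varphi-|\varphi|^2\big)F_s\,ds ,
\]
which holds because $a^i$ does not depend on $u_i$.

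\subsection{Existence of regular solutions}\label{A3}

Assume (H$'$), with $a$, $b$ and $\nabla_u^2b$ bounded. Let $f_0=\omega h_0$, where $\omega=\exp(-\sqrt{1+|u|^2})$, $h_0\in C_b^\infty$ and $\inf h_0>0$. We show that \eqref{FP} has a regular solution, by the De Giorgi--Schauder scheme used in \cite{IM}.

Given $h$ between two positive constants, freeze the coefficients of \eqref{FP} at $\omega h$. The linear equation for $\omega\tilde h$ becomes
\[
\partial_t\tilde h+u\cdot\nabla_x\tilde h=A\Delta_u\tilde h+\beta\cdot\nabla_u\tilde h+\kappa\tilde h,\qquad\tilde h|_{t=0}=h_0 ,
\]
where $A$, $1/A$, $\beta$ and $\kappa$ are bounded independently of $h$. We use two known results.
\begin{itemize}
\item If the coefficients are H\"older in $(x,u)$, uniformly in $t$, there is a unique solution with $\tilde h$, $\nabla_u\tilde h$ and $\nabla_u^2\tilde h$ bounded and H\"older in $(x,u)$ \cite{CHM}. The term $\kappa\tilde h$ is treated as a source, by iteration.
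\item A bounded weak solution of such an equation with a bounded source, in a unit kinetic cylinder, is H\"older in the half cylinder. The estimate depends only on the bounds on the solution, the source, the coefficients and $1/A$ \cite{GIMV}.
\end{itemize}

By the maximum principle, $\tilde h$ lies between two positive constants that do not depend on $h$. Extend it by $h_0(x-tu,u)$ for $-1<t<0$; the extension solves an equation of the same type with a bounded source. By Galilean invariance, the second result gives a H\"older bound that is uniform over all the cylinders and independent of $h$.

The functions that obey these bounds form a convex set, compact for local uniform convergence. For $h$ in this set, the coefficients are H\"older in $(x,u)$, uniformly in $t$. So $h\mapsto\tilde h$ maps the set into itself, and this map is continuous by uniqueness. Schauder's theorem gives a fixed point $h$, and $f=\omega h$ is a regular solution.

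\end{document}
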